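# Exact three-periodic wave solutions to Hirota bilinear equations in 2+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real three-periodic wave solutions are shown to exist for the equations $(D_tP(D_x)+D_yQ(D_x)+R(D_x))f\cdot f=0$, where $P,Q$ are odd and $R$ is even. The only hypothesis is that $zP$, $zQ$ and $R$ are linearly independent. The purely imaginary Riemann matrix can be prescribed freely outside a null set, and without any exception when $R$ is a constant of integration. No integrability is assumed: the waves exist because a certain degree is odd. For the class as a whole, three phases cannot be replaced by four. The method also covers an open set of general fourth-order bilinear equations.

## 1 Introduction

Multi-periodic waves are the periodic counterparts of multi-solitons, and their exact expressions are built from Riemann theta functions. For integrable equations they are supplied by the algebro-geometric approach [1, 2], which starts from a Lax pair and a Riemann surface. For the KP equation this approach describes the real three-phase solutions [3], the variety of admissible wave vectors [4], and the behaviour near the soliton limit [5].

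The bilinear method [6] offers a route that needs no Lax pair. Nakamura [7] reduced the search for an $N$-periodic wave to $2^N$ equations on its parameters. Ma, Zhou and Gao [8] applied this reduction to the class
$$\big(D_tP(D_x)+D_yQ(D_x)+R(D_x)\big)f\cdot f=0. \tag{1.1}$$
Here the equations are linear in the frequencies and the transverse wave numbers. Assuming that a determinant does not vanish identically, they obtained real one-periodic and two-periodic waves with a prescribed purely imaginary Riemann matrix.

For $N=3$ there are eight equations and only six linear unknowns. Following Hirota and Ito [9], three-periodic waves are commonly studied as a sign of integrability, like three-soliton solutions [10]. The results for $N=3$ known to us either use an integrable structure or are numerical [9, 11] or approximate [12].

In this paper we treat the longitudinal wave numbers as unknowns too, and prove that real three-periodic waves exist throughout the class (1.1), apart from two degenerate cases. The difficulty is that the resulting system is nonlinear and its solution must be real. We overcome it by a parity argument, which originates in the work of Stiefel and Hopf [13] and of Behrend [14] on odd maps and forms.

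## 2 Existence of three-periodic wave solutions

Let $P,Q$ be real odd polynomials and $R$ a real even polynomial. Let $\mathfrak H_N$ be the set of symmetric $N\times N$ matrices with positive definite imaginary part. For $\tau\in\mathfrak H_N$ and $m\in(\mathbb Z/2\mathbb Z)^N$ put
$$\theta(\eta,\tau)=\sum_{n\in\mathbb Z^N}e^{2\pi i\langle\eta,n\rangle+\pi i\langle\tau n,n\rangle},\qquad
\theta_m(\eta,\tau)=\sum_{n\in m+2\mathbb Z^N}e^{2\pi i\langle\eta,n\rangle+\frac{\pi i}{2}\langle\tau n,n\rangle}.$$
The $\theta_m$ are even and linearly independent. Multiplication of the series gives
$$\theta(\eta+w)\,\theta(\eta-w)=\sum_m\theta_m(\eta)\,\theta_m(w). \tag{2.1}$$

Let $V=\mathbb C^N$ and let $S=\bigoplus_jS^j$ be its symmetric algebra. Products of vectors, such as $k^3l$ or $\omega P(k)$, are always taken in $S$. Letting vectors act as directional derivatives turns $G\in S$ into an operator $G(\partial)$. For even $G$ define
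$$\Lambda(G)=\Lambda_\tau(G)=\big(G(\partial)\theta_m(0)\big)_m\in\mathbb C^{2^N}.$$
By (2.1), the function
$$f=\theta(kx+ly+\omega t+\eta_0,\tau) \tag{2.2}$$
solves an even equation $F(D_x,D_y,D_t)f\cdot f=0$ for all $\eta_0$ exactly when $\Lambda(F(k,l,\omega))=0$. This is Nakamura's criterion. For (1.1) it reads
$$\Lambda\big(\omega P(k)+lQ(k)+R(k)\big)=0. \tag{2.3}$$

Suppose that $\tau=iY$ with $Y$ real and positive definite. Then $\Lambda$ is real on real $G$, and $\theta>0$ on $\mathbb R^N$ by Poisson summation. An *$N$-periodic wave with matrix $Y$* is a function (2.2) satisfying (2.3), with $k,l,\omega$ real, $k\ne0$ and $(l,\omega)\ne0$.

"Generic $Y$" means all $Y$ in an open set of full measure. We often use the fact that a holomorphic function which is not identically zero vanishes only on a closed null set of real parameter values.

**Theorem 1.** *Suppose that $zP(z)$, $zQ(z)$ and $R(z)$ are linearly independent.*

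*(a) For generic $Y$ and almost every $g\in GL_3(\mathbb R)$, equation (1.1) has a three-periodic wave with matrix $Y$ such that $|g^{-1}k|=1$ and $k,l,\omega$ are not all parallel.*

*(b) For almost every $Y$ and almost every $g$, this wave can be chosen with $k_1,k_2,k_3$ linearly independent over $\mathbb Q$.*

Thus a generic $Y$ carries a continuum of waves, with $k$ on almost every centred ellipsoid.

The hypothesis holds whenever the construction of [8] gives a nontrivial wave. Indeed, if $P$ and $Q$ are proportional, the determinant of [8] vanishes identically. If $R=\alpha zP+\beta zQ$, every function of $x-\beta y-\alpha t$ solves (1.1), and the solution found in [8] is of this trivial kind.

We shall use two known facts about $\Lambda$.

**(S)** If $\tau$ is indecomposable, $\Lambda$ is injective on $S^0\oplus S^2$ [15].

**(K)** Let $\tau$ be a period matrix of a compact Riemann surface, and let $U(s)\,ds$ be its vector of normalized holomorphic differentials in a local coordinate. At each point there are scalars $\lambda,c$ with
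$$\Lambda\big(U^4+3U'^2-2UU''+\lambda U^2+c\big)=0.$$
This is Krichever's solution of the KP equation [1, 2]; see [4, Section 2].

Until Section 2.6 we take $N=3$.

### 2.1 A free constant of integration

In applications $R$ is often a constant of integration. Then no matrix has to be excluded.

**Theorem 2.** *Let $P,Q$ be linearly independent. For every $Y$ and every $r>0$ there is a real $c$ such that (1.1) with $R=c$ has a three-periodic wave with matrix $Y$ and $|k|=r$.*

*Proof.* The vector $\Lambda(1)$ has positive entries. On the product of the spheres $|k|=r$ and $|(\omega,l)|=1$ consider
$$\Phi:\mathbb S^2\times\mathbb S^5\to\mathbb R^8/\mathbb R\Lambda(1)\cong\mathbb R^7,\qquad \Phi=\Lambda\big(\omega P(k)+lQ(k)\big). \tag{2.4}$$
This map is odd in $k$ and odd in $(\omega,l)$. It is therefore a section, over $\mathbb{RP}^2\times\mathbb{RP}^5$, of seven copies of the tensor product of the two tautological line bundles. In $\mathbb F_2[\alpha,\beta]/(\alpha^3,\beta^6)$ the top Stiefel–Whitney class of this bundle is
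$$(\alpha+\beta)^7=21\,\alpha^2\beta^5\neq0. \tag{2.5}$$
Hence $\Phi$ has a zero [13, 16], and such a zero solves (2.3) with $R$ equal to some real constant. ∎

For a prescribed $R$, a parity argument yields only a nonzero solution $(\omega,l,\rho)$ of $\Lambda(\omega P(k)+lQ(k)+\rho R(k))=0$. The next three subsections show that $\rho\neq0$ can be achieved.

### 2.2 The equation of lowest order

We first examine the case $P=z$, $Q=z^3$:
$$\Lambda(k^3l+k\omega+c)=0. \tag{2.6}$$

**Lemma 1.** *For generic $Y$, the map $\Lambda_{iY}$ is injective on $S^0\oplus S^2$. Moreover, only finitely many pairs $([k],[l])\in\mathbb{CP}^2\times\mathbb{CP}^2$ satisfy (2.6) for some $\omega,c$, and $[k]\ne[l]$ in each of them.*

*Proof.* Let $Z\subset\mathfrak H_3$ be the analytic set where an even theta constant vanishes or $\Lambda(S^0\oplus S^2\oplus S^4)\ne\mathbb C^8$. It is a proper subset. To see this, take $\tau$ block diagonal with an indecomposable $2\times2$ block. Then $\Lambda$ is a tensor product of two maps, each surjective in degree at most two by (S), so $\Lambda$ is surjective in degree at most four.

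Let $\tau\notin Z$. Then $\tau$ is a period matrix of a non-hyperelliptic curve $\Gamma$ of genus three [17]. By (S), $\Lambda(S^0\oplus S^2)$ is a hyperplane in $\mathbb C^8$. Composing its equation with $\Lambda$ gives a nonzero linear form $C$ on $S^4$. By (K), $C(k^4)=0$ is the equation of $\Gamma$ as a smooth plane quartic. This description of the quartic is due to Dubrovin [2].

For $G\in\ker C$, let $B(G)$ be the unique element of $S^2$ with $\Lambda(G+B(G))\in\mathbb C\Lambda(1)$. Then (2.6) is solvable for $\omega,c$ exactly when
$$C(k^3l)=0,\qquad B(k^3l)\in kV. \tag{2.7}$$

We compute $B$. Put $H_k(u,v)=C(k^2uv)$ and let $H_k^*\in S^2$ be the adjugate of this symmetric form. As a quadratic form on $V^*$, it is given by
$$H_k^*(\xi)=H_k(u,u)H_k(v,v)-H_k(u,v)^2\quad\text{for }\xi=\det(u,v,\cdot). \tag{2.8}$$

The linear forms $v\mapsto C(U^3v)$ and $v\mapsto\det(U,U',v)$ both define the tangent line of $\Gamma$. Both are nowhere vanishing cubic differentials, so their ratio is a constant $\nu\ne0$ (compare [4, Section 3]). Differentiating this relation, we have
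$$C(U^3v)=\nu\det(U,U',v),\qquad 3C(U^2U'v)=\nu\det(U,U'',v).$$
Where $W=\det(U,U',U'')\ne0$, the matrix of $H_U$ in the basis $U,U',U''$ is therefore
$$\begin{pmatrix}0&0&\nu W\\0&-\nu W/3&0\\ \nu W&0&*\end{pmatrix}.$$
It follows that $H_U^*\equiv-\frac{\nu^2}{3}(3U'^2-2UU'')$ modulo $U^2$. Comparison with (K) gives
$$B(U^4)=-3\nu^{-2}H_U^*+\mu U^2.$$
Here $\mu$ is a holomorphic quadratic differential, because $U$ never vanishes. By Noether's theorem, $\mu=\beta(U,U)$ for a symmetric bilinear form $\beta$ on $V$.

The elements $U^4$ span $\ker C$, since the only quartics vanishing on $\Gamma$ are the multiples of $C$. So $B$ is the restriction to $\ker C$ of the polarization of $-3\nu^{-2}H_k^*+\beta(k,k)k^2$. Thus, modulo $kV$, the element $B(k^3l)$ is a nonzero constant times the derivative of $H_k^*$ in the direction $l$.

An element of $S^2$ lies in $kV$ exactly when it vanishes on all $\xi=\det(k,v,\cdot)$. Differentiating (2.8) with $\xi$ fixed, we find that (2.7) is equivalent to
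$$C(k^3l)=0,\qquad C(k^4)\,C(klv^2)=2\,C(k^3v)\,C(k^2lv)\quad\text{for all }v\in V. \tag{2.9}$$

Suppose first that $C(k^4)=0$. Smoothness gives $H_k(k,\cdot)\ne0$, so (2.9) says that $l\in\ker H_k$. Hence $[k]$ is one of the finitely many flexes of $\Gamma$. Since $H_k(k,k)=0$, the rank of $H_k$ is at least two. So $[l]$ is unique, and it differs from $[k]$.

Suppose next that $C(k^4)\ne0$. Then $[l]\ne[k]$, and we extend $k,l$ to a basis $k,l,e$. Conditions (2.9) express the four coefficients
$$C(k^3l),\quad C(kl^3),\quad C(kl^2e),\quad C(kle^2)$$
in terms of the other eleven. The triples $(C,[k],[l])$ of this kind thus form a variety of dimension $15$, which is the dimension of the space of quartics. Consequently there are finitely many pairs for every $C$ outside a proper $GL_3$-invariant algebraic set.

Up to linear changes of coordinates, the quartics of the matrices $\tau\notin Z$ fill a nonempty open set. So we have excluded only a proper analytic subset of $\mathfrak H_3\setminus Z$. ∎

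### 2.3 Gaussian factors

For a symmetric bilinear form $b$ on $V$, define a linear map $G\mapsto G_b$ of $S$ by requiring
$$G_b(\partial)\varphi(0)=G(\partial)\big(e^{b(w,w)/2}\varphi(w)\big)\big|_{w=0}$$
for all holomorphic $\varphi$. For a polynomial $p(z)$ put $p_s=\exp\big(\frac s2\frac{d^2}{dz^2}\big)p$. The generating identity $(e^v)_b=e^{b(v,v)/2}e^v$ gives, with $s=b(k,k)$,
$$(p(k))_b=p_s(k),\qquad (v\,p(k))_b=v\,p_s(k)\quad\text{if }b(k,v)=0. \tag{2.10}$$

Fix an odd $d\ge\max(\deg P,\deg Q,\deg R-1)$. Let $\Omega$ be the connected complex manifold of quadruples $(\tau,g,b,\gamma)$ with $g\in GL_3(\mathbb C)$ and $\gamma\in GL_8(\mathbb C)$. On even elements of degree at most $d+1$ define
$$L(G)=\gamma\,\Lambda_\tau\big((gG)_b\big),$$
where $g$ acts as an automorphism of $S$.

Let $\mathcal A$ be the $\mathbb R$-algebra generated by the matrix entries of $L$ in the monomial basis. It consists of holomorphic functions on $\Omega$, so it is a domain. Call a point of $\Omega$ *real* if $\tau=iY$ and $g,b,\gamma$ are real. Elements of $\mathcal A$ take real values at real points.

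Our problem lies on the slice $b=0$. The next lemma shows that this slice satisfies no extra algebraic relation. It is an elementary relative of the independence results of Bertrand and Zudilin [18].

**Lemma 2.** *An element $h\in\mathcal A$ that vanishes on the slice $b=0$ is zero.*

*Proof.* Fix $\tau$. Let $M$ be an integral symmetric matrix and put $T=(\tau+2M)^{-1}$. The transformation law of $\theta$ [19] gives
$$\theta(T\eta,-T)=\kappa\,e^{\pi i\langle T\eta,\eta\rangle}\theta(\eta,\tau),\qquad\kappa\ne0.$$
By (2.1), the functions $\theta_m(Tw,-T)$ then span the same space as the functions $e^{b(w,w)/2}\theta_m(w,\tau)$, where $b(u,v)=4\pi i\langle Tu,v\rangle$. For this $b$ and a suitable $\gamma'$ we get
$$L(\tau,g,b,\gamma)=L(-T,Tg,0,\gamma'),$$
and hence $h(\tau,g,b,\gamma)=0$. But $h$ is a polynomial in $b$, and the matrices $(\tau+2M)^{-1}$ are Zariski dense among symmetric matrices. ∎

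For large positive $b$, every equation of the class reduces to the one studied in Section 2.2.

**Lemma 3.** *Under the hypothesis of Theorem 1, there is a nonempty open set $\Omega_0$ of real points with the following property. For every real unit vector $k$, the map $L$ is injective on the six-dimensional space $VP(k)+VQ(k)$ and on the three-dimensional span of $kP(k),kQ(k),R(k)$.*

*Proof.* Let $E$ be an $r$-dimensional space of polynomials, all of the same parity $e\in\{0,1\}$. We claim that, in the Grassmannian,
$$E_s\longrightarrow\operatorname{span}(z^e,z^{e+2},\dots,z^{e+2r-2})\qquad(s\to\infty). \tag{2.11}$$
Choose a monic basis $p^{(i)}$ of $E$ with distinct degrees $e+2a_i$. The coefficient of $z^{e+2j}$ in $p^{(i)}_s$ is zero for $j>a_i$. Otherwise it is a polynomial in $s$ with leading term
$$\frac{(e+2a_i)!}{(e+2j)!\,(a_i-j)!}\Big(\frac s2\Big)^{a_i-j}.$$
The minor with columns $j_1,\dots,j_r$ therefore has degree at most $\sum_i(a_i-j_i)$. For the columns $0,\dots,r-1$ this degree is attained, because its coefficient is a nonzero multiple of the Vandermonde determinant of the $a_i$. That minor dominates all the others, which proves (2.11).

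Take $Y$ as in Lemma 1, and let $g$ and $\gamma$ be identity matrices. Choose a real positive definite $b_0$ such that $b_0(k,l)\ne0$ for each of the finitely many pairs in that lemma. Put $b=\lambda b_0$ and let $\lambda\to+\infty$. Then $s=b(k,k)\to\infty$ uniformly on the real unit sphere.

Let $E=\operatorname{span}(P,Q)$, and let $k^\perp$ be the orthogonal complement of $k$ for $b_0$. By (2.10),
$$\big(VP(k)+VQ(k)\big)_b=k^\perp E_s(k)\oplus(zE)_s(k).$$
By (2.11), this space tends uniformly to
$$k\,k^\perp\oplus k^3k^\perp\oplus\mathbb C\oplus\mathbb Ck^2=\{k^3l+k\omega+c:\ b_0(k,l)=0\}. \tag{2.12}$$
The map $\Lambda$ is injective on (2.12). Indeed, $l\neq0$ is excluded by the choice of $b_0$, and $l=0$ by injectivity on $S^0\oplus S^2$.

In the same way, the image of the second space under $G\mapsto G_b$ tends to $\operatorname{span}(1,k^2,k^4)$. The map $\Lambda$ is injective there, since $[l]=[k]$ does not occur in Lemma 1.

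Injectivity is an open condition and the sphere is compact. So the property holds for large $\lambda$, and at all nearby real points. ∎

### 2.4 Prescribed polynomials $P$, $Q$ and $R$

We now prove Theorem 1. The idea is to find a single algebraic branch of solutions, of odd degree over the parameters. Such a branch has real points over almost all real parameter values, so its nondegeneracy can be tested on $\Omega_0$.

Write $|k|^2=k_1^2+k_2^2+k_3^2$ and $P=\sum p_jz^j$, and put $\tilde P(k)=\sum p_j|k|^{d-j}k^j$. Define $\tilde Q$ in the same way, and $\tilde R$ with $d+1$ in place of $d$. By parity, these are homogeneous polynomial maps of $k$, of degrees $d$, $d$ and $d+1$.

Let $\mathbb K$ be the field of fractions of $\mathcal A$. The linear map
$$(\omega,l,\rho)\longmapsto L\big(\omega\tilde P(k)+l\tilde Q(k)+\rho\tilde R(k)\big) \tag{2.13}$$
is a bundle map $\mathcal O(-d)^6\oplus\mathcal O(-d-1)\to\mathcal O^8$ on the projective plane over $\mathbb K$.

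We apply the Thom–Porteous formula [20, Theorem 14.4(a)], which holds over any field. For a map $\mathcal E\to\mathcal F$ of bundles of ranks seven and eight on the plane, it provides a zero-cycle of class $c_2(\mathcal F-\mathcal E)$ supported on the locus of rank at most six. No assumption on the dimension of that locus is needed. For (2.13), the degree of this cycle is the coefficient of $\zeta^2$ in $(1-d\zeta)^{-6}(1-(d+1)\zeta)^{-1}$, namely
$$21d^2+6d(d+1)+(d+1)^2.$$
This number is odd. So the locus has a closed point whose residue field $\mathbb K'=\mathbb K[X]/(\chi)$ is defined by a monic polynomial $\chi$ of odd degree. Over $\mathbb K'$ we obtain $k\neq0$ and a nonzero vector $(\omega,l,\rho)$ in the kernel of (2.13).

Choose $0\ne h\in\mathcal A$ such that $\chi$ has coefficients in $\mathcal A[1/h]$ and the subring $\mathcal A[1/h][X]/(\chi)$ of $\mathbb K'$ contains the following elements:

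- $\rho$ and the coordinates of $k,l,\omega$;
- the inverses of those among them that are nonzero;
- the inverses of the nonzero $2\times2$ minors of the matrix $(k,l,\omega)$.

At a real point with $h\ne0$, the polynomial $\chi$ becomes a real polynomial of odd degree. A real root of it defines a homomorphism from this subring to $\mathbb R$. We thus obtain a real kernel vector of (2.13), in which exactly the same coordinates and minors vanish as over $\mathbb K'$. After rescaling $k$ and $\rho$ by positive factors, it satisfies
$$|k|=1,\qquad L\big(\omega P(k)+lQ(k)+\rho R(k)\big)=0. \tag{2.14}$$

Since $h\ne0$, some point of $\Omega_0$ has $h\ne0$. At that point Lemma 3 shows that $\rho\ne0$ and that $k,l,\omega$ are not all parallel. The same is then true over $\mathbb K'$, and hence at every real point with $h\ne0$.

By Lemma 2, $h(\tau,g,0,\gamma)$ is not identically zero. It is a polynomial in $g,\gamma$ with coefficients holomorphic in $\tau$. For generic $Y$ and almost every real $g$, it is therefore nonzero at $(iY,g,0,\gamma)$ for some real $\gamma$. At such a point, (2.14) says that $gk$, $gl/\rho$, $g\omega/\rho$ solve (2.3). This proves (a).

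For (b), let $\mathcal N(\xi)$ be the norm from $\mathbb K'$ to $\mathbb K$ of the linear form $\langle k,\xi\rangle$, multiplied by a power of $h$ so that its coefficients lie in $\mathcal A$. It is a nonzero homogeneous polynomial in $\xi$. If the wave constructed above satisfies $\langle gk,n\rangle=0$ with $0\neq n\in\mathbb Z^3$, then $\mathcal N(g^Tn)=0$ at the corresponding point. There are countably many $n$. By Fubini's theorem it suffices to show that no function $\mathcal N(g^Tn)$ vanishes identically on the slice $b=0$.

Suppose that one does. For $a\in GL_3(\mathbb Z)$ we have $\theta_m(aw,a\tau a^T)=\theta_{a^Tm}(w,\tau)$. Hence, for a suitable $\gamma'$,
$$L(a\tau a^T,ag,0,\gamma')=L(\tau,g,0,\gamma).$$
The coefficients of $\mathcal N$ depend only on $L$, so $\mathcal N(g^Ta^Tn)$ vanishes on the slice for every $a$. The vectors $a^Tn$ run through all rational directions. Thus all coefficients of $\mathcal N$ vanish on the slice, and Lemma 2 gives $\mathcal N=0$. This contradiction completes the proof of Theorem 1. ∎

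### 2.5 Equations that are nonlinear in $D_y$ and $D_t$

Lemma 1 also gives waves outside the class (1.1). Let $F=F_2+F_4+F_6+\cdots$ be a real even polynomial in three variables, written as a sum of homogeneous parts.

**Theorem 3.** *Suppose that $F_2$ and $F_4$ vanish at a point $e\in\mathbb R^3$ and have linearly independent gradients there. Suppose also that $F_6(e)=0$ or that the quadratic form $F_2$ is degenerate. Then, for generic $Y$, there are a real $c$ and real vectors $k,l,\omega\in\mathbb R^3$, not all parallel, such that (2.2) solves*
$$\big(F(D_x,D_y,D_t)+c\big)f\cdot f=0.$$

For equations of order four, the only hypothesis is that the conic $F_2=0$ and the quartic $F_4=0$ cross transversally at a real point.

*Proof.* A linear change of the arguments of $F$ only recombines $k,l,\omega$. Use coordinates with $X_1(e)=1$, $X_2=dF_4(e)$ and $X_3=dF_2(e)$. Then
$$F_2=X_1X_3+\alpha X_2^2+\alpha'X_2X_3+\alpha''X_3^2,$$
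and $F_4-X_1^3X_2$ contains only terms of degree at least two in $X_2,X_3$. The form $F_2$ is degenerate exactly when $\alpha=0$.

Give $X_1,X_2,X_3$ the weights $1,a,a+2$, where $a=2$ if $\alpha=0$ and $a=4$ otherwise. In the second case $X_1^6$ is absent from $F$. In both cases $X_1X_3$ and $X_1^3X_2$ have weight $a+3$, and all other monomials of $F$ have larger weight. So, as $\varepsilon\to0$, the maps
$$\Phi_\varepsilon=\varepsilon^{-a-3}\Lambda\big(F(\varepsilon k,\varepsilon^al,\varepsilon^{a+2}\omega)\big)\bmod\mathbb R\Lambda(1)$$
converge uniformly on $\mathbb S^2\times\mathbb S^5$ to the map $\Phi$ of (2.4) with $P=z$, $Q=z^3$.

By Lemma 1, $\Phi$ has finitely many zeros, and $k,l$ are independent at each of them. The sum of their local degrees on $\mathbb{RP}^2\times\mathbb{RP}^5$, taken modulo two, is the Stiefel–Whitney number (2.5). So some zero has odd local degree. Every $\Phi_\varepsilon$ with small $\varepsilon>0$ then has a zero near it. ∎

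### 2.6 Four or more phases

The analogues of Theorems 1 and 2 fail for every $N\ge4$.

**Theorem 4.** *Fix $N\ge4$, a sufficiently large odd $d$, and any $R$. For almost every pair $P,Q$ of real odd polynomials of degree at most $d$, and almost every $Y$, equation (1.1) has no $N$-periodic wave with matrix $Y$. This remains true if the constant term of $R$ is left free.*

*Proof.* Take $\tau$ whose abelian variety is simple, so that the image of every complex line is Zariski dense. We claim that, for $k,v\neq0$, the vectors $\Lambda(vk^j)$ with $j$ odd span $\mathbb C^{2^N}$.

Otherwise some nonzero combination $\sigma$ of the $\theta_m$ has $\partial_v\sigma=0$ on $\mathbb Ck$; the Taylor coefficients with even $j$ vanish by parity. The theta function
$$\sigma\,\partial_k\partial_v\sigma-\partial_k\sigma\,\partial_v\sigma=\sigma^2\,\partial_k\partial_v\ln\sigma$$
then vanishes on this line, and so identically. However, a component of the divisor of $\sigma$ contains no complex line, so neither $k$ nor $v$ is everywhere tangent to it. Hence $\partial_k\partial_v\ln\sigma$ has a double pole along that component, a contradiction.

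By compactness of $\mathbb{CP}^{N-1}\times\mathbb{CP}^{N-1}$, the exponents $j\le d_0$ suffice for all $k,v$, for some $d_0$. By the proper mapping theorem, they suffice for all $\tau$ outside a proper analytic set.

Take such a $\tau$ and $d\ge d_0$. Each choice of $k\ne0$, $(l,\omega)\ne0$ and the constant term of $R$ makes (2.3) a system of $2^N$ independent affine conditions on $(P,Q)$. These choices depend on $3N+1<2^N$ parameters. So the pairs admitting a solution lie in a proper algebraic set, and Fubini's theorem finishes the proof. ∎

## 3 Illustrative examples

Under $u=-2(\ln f)_{xx}$ and $v=-2(\ln f)_{xy}$, so that $v_x=u_y$, the equations
$$u_t+u_{xxy}-3uu_y-3u_xv=0, \tag{3.1}$$
$$u_t+u_{xxxxy}-(5u_{xx}v+10u_{xy}u-15u^2v)_x=0 \tag{3.2}$$
follow from (1.1) with $P=z$, $R=c$, and $Q=z^3$ or $Q=z^5$ respectively [8]. By Theorem 2, both have real, smooth, bounded three-periodic waves for every $Y$. By Theorem 1, for almost every $Y$ they have waves with rationally independent $k_1,k_2,k_3$, and any value $c\ne0$ may be prescribed.

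For (3.1), the wave vectors are determined by the algebraic equations (2.9) on the plane quartic attached to $Y$. The solutions with $C(k^4)=0$ sit at its flexes and belong to the classical Boussinesq reduction of the KP hierarchy.

Equation (3.1) nevertheless fails the three-soliton test. Put $F(k,l,\omega)=k\omega+k^3l$, with scalar arguments, and take its zeros
$$p_1=(1,1,-1),\qquad p_2=(2,0,0),\qquad p_3=(4,1,-16).$$
The phase factors $A_{ij}=-F(p_i-p_j)/F(p_i+p_j)$ are $A_{12}=0$, $A_{13}=3/11$ and $A_{23}=1/5$. The three-soliton condition would require the vanishing of
$$A_{13}F(p_1-p_2+p_3)+A_{23}F(p_2+p_3-p_1)=\tfrac{9}{11}-15.$$

The combined equation mentioned in [8],
$$u_t+u_{xxy}-3uu_y-3u_xv+u_{xxxxx}-15(uu_{xx}-u^3)_x=0,$$
has $P=z$, $Q=z^3$ and $R=z^6+c$. Theorem 1 applies to it for every real $c$.

An example outside the class (1.1) is
$$(D_t^2-D_x^2-D_y^2+D_x^4-D_y^4+c)f\cdot f=0.$$
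At $e=(1,1,\sqrt2)$ both homogeneous parts vanish, and their gradients are $(-2,-2,2\sqrt2)$ and $(4,-4,0)$. So Theorem 3 applies.

## 4 Conclusion and remarks

The existence theory of [8] has been extended from two phases to three, with linear independence of $zP,zQ,R$ in place of the determinant hypothesis. Three is the largest number of phases for which such a statement holds throughout the class. In particular, the existence of three-periodic waves with a prescribed Riemann matrix does not indicate integrability in $2+1$ dimensions.

The method also verifies the two-phase determinant hypothesis of [8] for generic $Y$, whenever $P,Q$ are independent. Lemma 2 and the limit (2.12) hold for $N=2$ with the same proofs. Take $\tau$ diagonal, $k=e_1+e_2$ and $k^\perp=\mathbb Ce_1$, where $e_1,e_2$ is the standard basis. Then $\Lambda$ annihilates the monomials odd in $e_1$, maps $1,e_1^2,e_2^2,e_1^2e_2^2$ to a basis, and maps $e_1^4$ into the span of the first two images. So it is bijective on the limit space $\operatorname{span}(1,ke_1,ke_2,k^3e_1)$. The determinant of $L$ on $VP(k)+VQ(k)$ is thus a nonzero element of $\mathcal A$, and by Lemma 2 it does not vanish identically at $b=0$.

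Theorem 2 extends to higher dimensions. For $\big(\sum_{a=1}^qD_{y_a}P_a(D_x)+c\big)f\cdot f=0$ with independent odd $P_a$, the class (2.5) becomes $(\alpha+\beta)^{2^N-1}$ on $\mathbb{RP}^{N-1}\times\mathbb{RP}^{qN-1}$. All its binomial coefficients are odd. Hence $N$-periodic waves exist for every $Y$ whenever $(q+1)N>2^N$.

Some questions remain open here. The wave vector $k$ is no longer free, as it is for $N\le2$, and the proof of Theorem 1 gives neither a formula for it nor a description of the exceptional matrices. Theorem 4 concerns almost all equations, and does not decide whether a given one, such as (3.2), has four-periodic waves for generic $Y$.

## References

[1] I. M. Krichever, *Russ. Math. Surv.* **32**(6), 185 (1977).

[2] B. A. Dubrovin, *Russ. Math. Surv.* **36**(2), 11 (1981).

[3] B. A. Dubrovin, R. Flickinger and H. Segur, *Stud. Appl. Math.* **99**, 137 (1997).

[4] D. Agostini, T. Ö. Çelik and B. Sturmfels, The Dubrovin threefold of an algebraic curve, arXiv:2005.08244.

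[5] Y. Kodama, The Riemann theta function near soliton limit, arXiv:2610.05716.

[6] R. Hirota, *The Direct Method in Soliton Theory* (Cambridge University Press, Cambridge, 2004).

[7] A. Nakamura, *J. Phys. Soc. Jpn.* **47**, 1701 (1979); **48**, 1365 (1980).

[8] W. X. Ma, R. G. Zhou and L. Gao, Exact one-periodic and two-periodic wave solutions to Hirota bilinear equations in 2+1 dimensions, arXiv:0812.4316.

[9] R. Hirota and M. Ito, *J. Phys. Soc. Jpn.* **50**, 338 (1981).

[10] J. Hietarinta, *J. Math. Phys.* **28**, 1732 (1987).

[11] Y. Zhang, X. B. Hu and J. Sun, *J. Comput. Phys.* **355**, 566 (2018); see also arXiv:1708.07258.

[12] M. Chen and Z. Wang, *Chin. Phys. B* **32**, 090504 (2023).

[13] E. Stiefel, *Comment. Math. Helv.* **13**, 201 (1940/41); H. Hopf, *ibid.* **13**, 219 (1940/41).

[14] F. Behrend, *Compositio Math.* **7**, 1 (1939).

[15] R. Sasaki, *J. Reine Angew. Math.* **345**, 111 (1983).

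[16] J. W. Milnor and J. D. Stasheff, *Characteristic Classes* (Princeton University Press, Princeton, 1974).

[17] J. Igusa, *Amer. J. Math.* **89**, 817 (1967).

[18] D. Bertrand and W. Zudilin, *J. Reine Angew. Math.* **554**, 47 (2003).

[19] D. Mumford, *Tata Lectures on Theta I* (Birkhäuser, Boston, 1983).

[20] W. Fulton, *Intersection Theory*, 2nd ed. (Springer, Berlin, 1998).
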